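# A complete invariant classification of optomechanical couplings and their common cooling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optomechanical couplings are usually sorted into dispersive, dissipative and coherent types by means of a canonical Hamiltonian. That Hamiltonian does not exist for a generic open multimode cavity, and it can take the same form for devices that behave differently. We give a classification for passive devices with $n$ modes and $m$ ports that holds for any number of mechanical coordinates and to all orders in the displacement. A device is determined, together with its quantum back-action, by its static scattering matrix and one Hermitian matrix per coordinate. We recover this matrix explicitly from sideband measurements. When the resonances are distinct, the linear couplings form a space of dimension $(n+m)^2$ that splits into exactly five types. As an application, we find the sharp cooling limit set by motion-independent optical loss. It holds for any number of modes, any mixture of couplings and any coupling strength in the linearized theory.

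## I. Introduction

Light stored in a resonator can measure a mechanical oscillator and cool it to its ground state [1]. What a device can do depends on how the motion enters the optics. A *dispersive* coupling shifts a resonance, and a *dissipative* coupling changes a linewidth [2,3].

Li, Korobko, Ma, Schnabel and Chen [4] added the *coherent* coupling, which mixes modes of different frequency. They proposed to bring every system to the form

$$
\hat H=\hbar\sum_j\omega_j(x)\,a_j^\dagger(x)a_j(x)+i\hbar\sum_j\sqrt{2\gamma_j(x)}\,\big[a_j^\dagger(x)b_j-\text{h.c.}\big],\tag{1}
$$

and to classify it by whether the displacement $x$ appears in $\omega_j$, $\gamma_j$ or $a_j$. They argued that this form is unique and that the three types are exhaustive. Later work obtained the first two types from quasinormal modes [5] and treated intrinsic loss and frequency-dependent mirrors [6,7]. Tagantsev [8] recently found a term that the usual Langevin equations miss for a moving input mirror. To our knowledge, no complete set of invariants has been given.

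Two examples show why Eq. (1) is not enough. The first is a membrane at the center of a one-sided cavity. The two halves have the frequency matrix

$$
H=\omega_0+J\sigma_x+gx\,\sigma_z,\tag{2}
$$

and only the first half leaks, at amplitude rate $\gamma$. The eigenvalues of $H$ have no term linear in $x$, so Ref. [4] calls this coupling purely coherent. However, the frequency and decay matrices do not commute, and no basis gives Eq. (1). The complex resonance frequencies are

$$
z_\pm=\omega_0-\frac{i\gamma}{2}\pm\sqrt{J^2-\frac{\gamma^2}{4}-i\gamma gx+g^2x^2}.\tag{3}
$$

To first order, the motion changes the linewidths if $J>\gamma/2$ (see also Ref. [9]) and the frequencies if $J<\gamma/2$.

The second example is the ring cavity of Ref. [4]. It takes the form (1) only after an $x$-dependent redefinition of the external modes $b_j$. Once that is allowed, Eq. (1) no longer fixes the physics. The ring responds to a static displacement through the phase of the backscattered light. A system with the same Eq. (1) and fixed $b_j$ has no static response.

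In this paper we replace Eq. (1) by a complete set of measurable invariants. We build on two known facts. A *static* passive network is determined by its scattering matrix up to a unitary change of modes [10]. A *moving* scatterer is not determined by its static scattering matrix, and the leading correction is the "A-matrix" of mesoscopic transport [11,12]. We identify exactly what the static data omit, at all mechanical frequencies.

Section II gives the classification and Sec. III gives examples. Section IV treats the ring cavity and derives the cooling limit. Section V discusses the scope of the results. The proofs are in the appendices.

## II. Classification of optomechanical couplings

Consider $n$ modes $a=(a_1,\dots,a_n)^{\rm T}$ and $m$ Markovian ports, with every loss channel counted as a port. A *device* consists of the following smooth functions of the mechanical coordinates $x$:

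- a Hermitian $n\times n$ frequency matrix $H$;
- an $m\times n$ port coupling matrix $C$;
- a unitary $m\times m$ direct scattering matrix $S$;
- a Hermitian $n\times n$ velocity coupling $W$ for each coordinate.

We suppress the coordinate index on $W$, on $\partial=\partial/\partial x$, and on the matrices $T$ and $K$ below. The Hamiltonian is

$$
\hat H=\frac{(p-\hbar a^\dagger Wa)^2}{2M}+V(x)+\hbar a^\dagger Ha,\tag{4}
$$

and $C$ and $S$ connect it to the ports as in standard input–output theory [13,14]. Along a prescribed trajectory $x(t)$,

$$
\dot a=(A+i\dot xW)a+Bb_{\rm in},\qquad b_{\rm out}=Ca+Sb_{\rm in},\tag{5}
$$

where $A=-iH-C^\dagger C/2$ and $B=-C^\dagger S$. We assume that all light eventually leaks out, so that the eigenvalues of $A(x)$ have negative real parts.

The velocity term is needed because a moving basis generates it [15]. A unitary change of basis $a=U(x)a'$ gives

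$$
H'=U^\dagger HU,\quad C'=CU,\quad S'=S,\quad W'=U^\dagger WU+iU^\dagger\partial U.\tag{6}
$$

This canonical transformation leaves $x$, $M\dot x$ and the port fields unchanged, so it has no physical effect. We do not allow $x$-dependent redefinitions of the port fields, because these are the fields that are measured.

Two quantities are directly observable. The first is the static scattering matrix

$$
\mathcal S(\omega)=S+CR(\omega)B,\qquad R(\omega)=(-i\omega-A)^{-1}.\tag{7}
$$

The second is the sideband matrix $T(\omega',\omega)$. A small motion $\xi e^{-i(\omega'-\omega)t}+\text{c.c.}$ converts an input $\alpha$ at frequency $\omega$ into an output $\xi T(\omega',\omega)\alpha$ at $\omega'$. In particular, $T(\omega,\omega)=\partial\mathcal S(\omega)$.

To isolate what $\mathcal S$ does not contain, define for $t\ge0$

$$
\psi_{\rm out}(t)=Ce^{At},\qquad \psi_{\rm in}(t)=B^\dagger e^{A^\dagger t}.\tag{8}
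$$

A cavity holding amplitudes $v$ at time zero emits $\psi_{\rm out}(t)v$ at time $t$. The input that loads $v$ without reflection is $\psi_{\rm in}(t)v$ at time $-t$. Each family of wave packets is orthonormal and has a non-Abelian Berry connection [16],

$$
W_{\rm in/out}=i\int_0^\infty\psi_{\rm in/out}^\dagger\,\partial\psi_{\rm in/out}\,dt.\tag{9}
$$

Both transform like $W$ in Eq. (6). We define the *coherent coupling* as

$$
K=W-\tfrac12\,(W_{\rm in}+W_{\rm out}).\tag{10}
$$

The inhomogeneous terms cancel, so $K'=U^\dagger KU$. A moving basis can neither create nor remove $K$.

**Theorem 1 (complete invariants).** *For two devices with the same ports and mechanical coordinates, the following are equivalent.*

*(a) They have the same number of modes and differ by a smooth change of basis (6).*

*(b) Starting empty, they give the same output for every input and every prescribed trajectory.*

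*(c) They have the same $\mathcal S$ and $T$ at every $x$.*

*(d) They have the same $\mathcal S$ and the same kernel $\psi_{\rm out}(t)K\psi_{\rm out}(t')^\dagger$ at every $x$.*

*Moreover, with $\Psi=CR$ and $\Phi=RB$,*

$$
K=\iint\frac{d\omega'd\omega}{(2\pi)^2}\,\Psi(\omega')^\dagger\,\frac{T(\omega',\omega)-\frac12[T(\omega,\omega)+T(\omega',\omega')]}{\omega'-\omega}\,\Phi(\omega)^\dagger .\tag{11}
$$

By (a), devices with the same invariants also exert the same quantum back-action. The theorem makes no expansion in $x$ and holds at exceptional points. At $\omega'=\omega$, the quotient in Eq. (11) is the A-matrix [11,12] up to a constant factor.

We next resolve $\mathcal S$ into independent parts. Let $z_j=\omega_j-i\gamma_j$ be the eigenvalues of $iA$, with eigenvectors $v_j$. The unit vector $u_j\propto Cv_j$ is the emission pattern of resonance $j$ over the ports. Write $Z=\mathrm{diag}(z_j)$ and $Y=(u_1,\dots,u_n)$.

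**Theorem 2 (canonical form and five types).** *Near any point where the $z_j$ are distinct, every device can be brought to the form*

$$
A=-iG^{1/2}ZG^{-1/2},\qquad C=YG^{-1/2},\qquad G_{jk}=\frac{u_j^\dagger u_k}{i(z_k-z_j^*)},\tag{12}
$$

*with $W$ fixed by Eq. (10). The functions $\omega_j$, $\gamma_j>0$, $u_j$, $S$ and $K$ can be prescribed freely, provided the $z_j$ stay distinct. They are unique up to relabeling the resonances and rephasing the $u_j$, which act on $K$ by the corresponding conjugation.*

*The first-order couplings to one coordinate, modulo changes of basis, form a real vector space of dimension $(n+m)^2$. The following quantities are linear coordinates on it.*

| Type | Invariant | Effect of the motion | Dimension |
|---|---|---|---|
| Dispersive | $\partial\omega_j$ | shifts a resonance | $n$ |
| Dissipative | $\partial\gamma_j$ | changes a linewidth | $n$ |
| Directional | $(1-u_ju_j^\dagger)\partial u_j$ | turns an emission pattern | $2n(m-1)$ |
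| Direct | $-iS^\dagger\partial S$ | changes the nonresonant scattering | $m^2$ |
| Coherent | $K$ | invisible in static scattering | $n^2$ |

Every linear coupling is therefore a unique sum of five pure couplings. Quadratic and higher couplings are given by the higher Taylor coefficients of the same functions. The symmetric orthogonalization in Eq. (12) is the one used to quantize quasinormal modes [17].

In practice, a device is classified in three steps.

1. Write Eq. (5) in any basis, with fixed port fields.
2. Find $z_j$, $u_j$ and $S$, and differentiate them with respect to $x$.
3. Find $K$ from Eq. (10) by solving

$$
\begin{aligned}
A^\dagger W_{\rm out}+W_{\rm out}A&=-i(C^\dagger\partial C+\partial A),\\
AW_{\rm in}+W_{\rm in}A^\dagger&=-i(B\,\partial B^\dagger+\partial A^\dagger).
\end{aligned}\tag{13}
$$

These equations also give a physical picture. Suppose that $W=0$ and that $C$ and $S$ are constant, so the force is $-\hbar a^\dagger(\partial H)a$. A photon then delivers the mean impulse $\hbar W_{\rm in}$ while entering and $-\hbar W_{\rm out}$ while leaving. Thus $\hbar K$ is half the impulse on leaving minus half the impulse on entering.

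Theorem 2 shows when Eq. (1) applies. The matrices $H$ and $C^\dagger C$ can be diagonalized together only if $A$ is normal, which means that the $u_j$ are mutually orthogonal. This imposes $n(n-1)$ real conditions and is impossible for $n>m$. For well-separated resonances $G$ is nearly diagonal, which explains why Eq. (1) is often a useful approximation.

When Eq. (1) does hold with fixed $b_j$, the eigenbasis has $W_{\rm in}=-W_{\rm out}$. Writing $a(x)=f(x)a(0)$, we find $K=-i\partial f$ at $x=0$. This is the mixing matrix of Ref. [4], so our definition extends theirs. Their three types span $n^2+n$ of the $4n^2$ dimensions available when $m=n$.

## III. Examples of different couplings

### A. Dispersive and dissipative coupling

For one mode and one port, take $H=\omega(x)$, $C=\sqrt{2\gamma(x)}$, $S=1$ and $W=0$. Equation (13) gives $W_{\rm out}=-W_{\rm in}=\partial\omega/2\gamma$. Hence $K=0$, and only the two conventional types occur. The equal weights in Eq. (10) are the only ones that assign no coherent part to an ordinary dispersive cavity.

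### B. Direct and coherent coupling

Direct coupling acts on light that bypasses the resonances. The additional term found in Ref. [8] for a moving input mirror is of this type.

Now place a mechanically driven phase shift $e^{ikx}$ either before or after a fixed one-port cavity. Both devices have the static matrix $e^{ikx}\mathcal S_0(\omega)$ and the same direct coupling. In the first, $\psi_{\rm in}\propto e^{-ikx}$ and $\psi_{\rm out}$ is constant, so $K=-k/2$. In the second, $\psi_{\rm out}\propto e^{ikx}$ and $\psi_{\rm in}$ is constant, so $K=+k/2$. Their sideband matrices are $ik\mathcal S_0(\omega')$ and $ik\mathcal S_0(\omega)$, which indeed differ. Coherent coupling thus occurs even with one mode.

If the coupling is purely coherent, then $\partial\mathcal S=0$ and

$$
T(\omega',\omega)=(\omega'-\omega)\,\Psi(\omega')K\Phi(\omega).
$$

Such a device senses velocity, as a speed meter does [18].

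### C. Coexisting coupling

Return to Eq. (2), with $C=(\sqrt{2\gamma},0)$, $S=1$ and $W=0$. At $x=0$, Eq. (13) is solved by

$$
W_{\rm out}=\frac{g}{2J}\sigma_y-\frac{g\gamma}{4J^2}(1-\sigma_z),\qquad W_{\rm in}=-W_{\rm out}^*.
$$

Therefore $K=-(g/2J)\sigma_y$ for every $\gamma$. By Eq. (3), the coupling is coherent and dissipative for $J>\gamma/2$, and coherent and dispersive for $J<\gamma/2$. At the exceptional point $J=\gamma/2$ the derivatives of $z_\pm$ diverge, while $\partial\mathcal S$ and $K$ remain finite.

## IV. The ring cavity and the limit of cooling

### A. Invariants of the ring cavity

In the traveling-wave basis, the ring cavity with a membrane [4] has

$$
H=\omega_0+\omega_s\,e^{ikx\sigma_z}\sigma_xe^{-ikx\sigma_z},\quad C=\sqrt{2\gamma}\,\mathbb 1,\quad S=\mathbb 1,\quad W=0.\tag{14}
$$

Its resonances $z_\pm=\omega_0\pm\omega_s-i\gamma$ do not move. The emission patterns $u_\pm=(e^{ikx},\pm e^{-ikx})^{\rm T}/\sqrt2$ do move, with $\partial u_\pm=iku_\mp$. At $x=0$ we have $\partial H=-2k\omega_s\sigma_y$, and Eq. (13) gives

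$$
W_{\rm in/out}=\frac{k\omega_s(\omega_s\sigma_z\pm\gamma\sigma_y)}{\omega_s^2+\gamma^2},\qquad K=-\frac{k\omega_s^2}{\omega_s^2+\gamma^2}\,\sigma_z.\tag{15}
$$

The ring is therefore both directional and coherent. The directional part produces its static response, which resolves the second example of the Introduction.

### B. Application: the cooling limit for all couplings

Dissipative coupling [2,19], frequency-dependent mirrors [20] and coherent feedback [21,22] can all beat the sideband cooling limit set by the total cavity linewidth. Internal loss is known to degrade particular schemes [19,23]. We now determine how much it allows for all devices of Sec. II.

Consider one mechanical coordinate with bare frequency $\Omega$. We can then choose a basis with $W=0$ by solving $\partial U=iWU$. We say that the device has a *loss floor* $\gamma_0>0$ if, in this basis, there is a set $L$ of output ports whose rows of $C$ and $S$ do not depend on $x$ and which satisfy

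$$
C_L^\dagger C_L\ge2\gamma_0\mathbb 1.\tag{16}
$$

Any device acquires such a floor when a fixed internal loss of at least $\gamma_0$ is added to every mode.

Let the device be pumped with coherent light of one frequency, through any ports and at any power. We linearize about a steady state. Let $S_F(\omega)=\int dt\,e^{i\omega t}\langle F(t)F(0)\rangle$ be the spectrum of the optical force noise. The energy of the mechanical fluctuations is

$$
E=\tfrac12M\langle\dot x^2+\Omega^2x^2\rangle=\hbar\Omega(\bar n+\tfrac12).
$$

**Theorem 3 (cooling limit).** *Suppose that the device has a loss floor $\gamma_0$.*

*(i) There are a constant $c\ge0$ and a positive measure $\mu$ such that*

$$
S_F(\omega)=c+\int\frac{\gamma_0\,d\mu(\Delta)}{(\omega-\Delta)^2+\gamma_0^2}.\tag{17}
$$

*Whenever the light damps the motion, the weak-coupling back-action occupation obeys*

$$
\bar n_{\rm ba}=\frac{S_F(-\Omega)}{S_F(\Omega)-S_F(-\Omega)}\ge\frac12\left(\sqrt{1+\gamma_0^2/\Omega^2}-1\right).\tag{18}
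$$

*(ii) At any coupling strength and with any optical spring, every stable steady state without a mechanical bath has*

$$
E\ge E_*=\hbar\Omega\,\frac{(1+y)^{3/2}}{4\sqrt{2y}},\qquad y=\frac{1+\sqrt{1+8\gamma_0^2/\Omega^2}}{2}.\tag{19}
$$

*With a linear mechanical bath of bounded self-energy at temperature $T_b$, the bound is $E\ge\min(E_*,k_BT_b/2)$.*

*(iii) Equation (18) can be attained, and Eq. (19) can be approached arbitrarily closely.*

The right side of Eq. (18) is the familiar single-mode limit [24,25], with the linewidth replaced by the loss floor. By Eq. (17), the force noise of any device is that of a bank of single-mode cavities of linewidth $\gamma_0$, plus white noise. Interference can remove the effect of the external linewidth, but it cannot create a feature narrower than $\gamma_0$.

For $\gamma_0\ll\Omega$, both bounds give $\bar n\simeq\gamma_0^2/4\Omega^2$. For $\gamma_0\gg\Omega$, Eq. (19) gives $\bar n\simeq\gamma_0/4\Omega$, half the value in Eq. (18). The gain comes from an optical spring [26] that stiffens the oscillator to the frequency $\Omega\sqrt y$. Reaching $\bar n<1$ requires $\gamma_0\lesssim4.5\,\Omega$, compared with $\gamma_0<\sqrt8\,\Omega$ from Eq. (18).

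The floor must be independent of the motion. If the motion modulates the only decay channel, $S_F(-\Omega)$ can vanish at any linewidth [2].

For the ring, both ports belong to $L$, so $\gamma_0=\gamma$. Set $2\omega_s=\Omega$ and pump the lower resonance from one side. Equation (C3) below gives

$$
S_F(\omega)\propto\frac1{(\omega-\Omega)^2+\gamma^2}+\frac{\gamma^2}{\Omega^2+\gamma^2}\,\frac1{\omega^2+\gamma^2}.
$$

Hence $\bar n_{\rm ba}\simeq\gamma^2/4\Omega^2$ for $\gamma\ll\Omega$, which saturates Eq. (18) to leading order. Reference [4] quotes $\gamma^2/8\Omega^2$, which would violate it. That value comes from a symmetrized average in which $\langle\tilde m\tilde m^\dagger\rangle$ is kept only to leading order. The expression for $\langle\tilde m^\dagger\tilde m\rangle$ in the same paper gives $\gamma^2/4\Omega^2$.

## V. Discussion

The static scattering matrix and the coherent coupling $K$ classify passive optomechanical devices completely. The three types of Ref. [4] survive as three of five components. The directional and direct components complete the list, and the resulting canonical form needs no assumption about which modes share a port.

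The classification assumes finitely many modes, Markovian ports and linear, photon-number-conserving optics. Its invariants refer to all ports, so loss channels that cannot be monitored must be modeled. The split into five types requires distinct complex resonances, although Theorem 1 does not. The split also uses two conventions: the equal weights in Eq. (10), and emission patterns in place of absorption patterns. Neither affects the dispersive, dissipative or direct components, or which couplings are purely coherent.

Theorem 3 also shows what is required to cool below the loss floor. One must leave its assumptions, for example by using squeezed light [27], parametric gain [28], measurement feedback, or modulated driving of several mechanical modes [29]. Adding passive optical modes or changing the type of coupling is not sufficient.

## Appendix A: Proof of Theorem 1

**Wave packets.** Since $A+A^\dagger=-C^\dagger C=-BB^\dagger$,

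$$
\psi_{\rm out}^\dagger\psi_{\rm out}=-\frac{d}{dt}\big(e^{A^\dagger t}e^{At}\big),\qquad \psi_{\rm in}^\dagger\psi_{\rm in}=-\frac{d}{dt}\big(e^{At}e^{A^\dagger t}\big).
$$

Both families therefore satisfy $\int_0^\infty\psi^\dagger\psi\,dt=\mathbb 1$. Differentiating this identity in $x$ shows that Eq. (9) is Hermitian. Under Eq. (6), $\psi'=\psi U$, which gives the stated transformation law.

For $\psi=\psi_{\rm out}$ we have $\dot\psi=\psi A$, so

$$
\frac{d}{dt}(\psi^\dagger\partial\psi)=A^\dagger\psi^\dagger\partial\psi+\psi^\dagger(\partial\psi)A+\psi^\dagger\psi\,\partial A.
$$

Integration over $t$ gives the first line of Eq. (13). The second follows by replacing $(C,A)$ with $(B^\dagger,A^\dagger)$.

**Static equivalence.** This step is the result of Ref. [10]. We include a proof to show that the change of basis is smooth in $x$. With $\nu=\omega'-\omega$, the resolvent identity gives

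$$
\mathcal S(\omega')-\mathcal S(\omega)=i\nu\,\Psi(\omega')\Phi(\omega).\tag{A1}
$$

The functions $\Psi$ and $\Phi$ are the Fourier transforms of $\psi_{\rm out}$ and $\psi_{\rm in}^\dagger$. A second device with the same $\mathcal S$, marked by a tilde, therefore obeys

$$
\tilde\psi_{\rm out}(t)\tilde\psi_{\rm in}(t')^\dagger=\psi_{\rm out}(t)\psi_{\rm in}(t')^\dagger.
$$

Multiplying on the right by $\tilde\psi_{\rm in}(t')$ and integrating gives

$$
\tilde\psi_{\rm out}=\psi_{\rm out}U,\qquad U=\int_0^\infty\psi_{\rm in}^\dagger\tilde\psi_{\rm in}\,dt.
$$

Orthonormality implies $U^\dagger U=\mathbb 1$, so $\tilde n\le n$. Exchanging the devices gives $\tilde n=n$, and $U$ is unitary. It is smooth because the integrand and its $x$-derivatives decay exponentially, locally uniformly in $x$.

Setting $t=0$ gives $\tilde C=CU$. Differentiating in $t$ and using orthonormality gives $\tilde A=U^\dagger AU$. The limit $\omega\to\infty$ gives $\tilde S=S$. Thus equal $\mathcal S$ implies equal $S$, $C$ and $A$ after a smooth change of basis.

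**Sidebands.** First-order perturbation of Eq. (5) gives

$$
T(\omega',\omega)=\partial S+(\partial C)\Phi(\omega)+\Psi(\omega')\big[\partial B+(\partial A+\nu W)\Phi(\omega)\big].\tag{A2}
$$

We use $\partial B+(\partial A)\Phi=R^{-1}\partial\Phi$ and $R(\omega')R(\omega)^{-1}=1+i\nu R(\omega')$ to obtain

$$
T(\omega',\omega)=\partial\mathcal S(\omega)+\nu\,\Psi(\omega')\big[W\Phi(\omega)+i\partial\Phi(\omega)\big].
$$

Combining this with the $x$-derivative of Eq. (A1) shows that the quotient in Eq. (11) equals

$$
\Psi(\omega')W\Phi(\omega)+\frac i2\big[\Psi(\omega')\,\partial\Phi(\omega)-\partial\Psi(\omega')\,\Phi(\omega)\big].\tag{A3}
$$

By Parseval's theorem, with measure $d\omega/2\pi$,

$$
\int\Psi^\dagger\Psi=\int\Phi\Phi^\dagger=\mathbb 1,\qquad \int\Psi^\dagger\partial\Psi=-iW_{\rm out},\qquad \int(\partial\Phi)\Phi^\dagger=iW_{\rm in}.
$$

Inserting Eq. (A3) into Eq. (11) therefore gives $W-(W_{\rm in}+W_{\rm out})/2=K$.

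**The equivalences.** Statement (a) implies (b) by substitution in Eq. (5). Statement (b) implies (c) by taking constant and weakly oscillating trajectories.

Under either (c) or (d), choose bases in which $S$, $C$ and $A$ agree. Under (c), Eq. (11) shows that $K$ agrees, which gives (d). Under (d), orthonormality of $\psi_{\rm out}$ shows that $K$ agrees. Then $W$ agrees by Eq. (10), which gives (a). ∎

## Appendix B: Proof of Theorem 2

Distinct eigenvalues and their eigenvectors can be chosen smoothly near the given point. Since $\|Cv_j\|^2=2\gamma_j\|v_j\|^2>0$, we may normalize $v_j$ so that $Cv_j=u_j$. With $Q=(v_1,\dots,v_n)$,

$$
AQ=-iQZ,\qquad CQ=Y.
$$

Multiplying $A+A^\dagger=-C^\dagger C$ by $Q^\dagger$ and $Q$ gives $i(z_k-z_j^*)(Q^\dagger Q)_{jk}=u_j^\dagger u_k$. Hence $Q^\dagger Q=G$. The matrix $U=QG^{-1/2}$ is unitary, and this change of basis gives Eq. (12).

Conversely, prescribe distinct $z_j$ in the lower half plane and unit vectors $u_j$. Then $G$ is the Gram matrix of the linearly independent functions $u_je^{-iz_jt}$ on $t>0$, so it is positive definite. The identity $i(GZ-Z^\dagger G)=Y^\dagger Y$ shows that Eq. (12) satisfies $A+A^\dagger=-C^\dagger C$. It therefore defines a device with $H=i(A-A^\dagger)/2$. Any $S$ is allowed, and any $K$ is obtained by choosing $W$ from Eq. (10).

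The $z_j$, the rays of the $u_j$, and $S$ are unchanged by Eq. (6). Once the order and phases of the $u_j$ are chosen, the basis $U$ is fixed, and so is $K$. Reordering or rephasing multiplies $U$ by a permutation or a diagonal unitary. This proves uniqueness.

These quantities can be read from $\mathcal S$. A left eigenvector $\ell_j$ obeys $\|B^\dagger\ell_j\|^2=2\gamma_j\|\ell_j\|^2>0$. Each $z_j$ is thus a pole of $\mathcal S$ whose residue has range spanned by $u_j$, and $S=\mathcal S(\infty)$.

Finally, fix $S$, $C$ and $H$ at $x=0$. A first-order coupling is a tuple $(\partial H,\partial C,\partial S,W)$. The change of basis $U=e^{ix\Lambda}$ replaces $W$ by $W-\Lambda$, so each equivalence class has exactly one representative with $W=0$. The space of classes has dimension $n^2+2nm+m^2$.

The map from classes to the five entries of the table is linear. It is onto by the free choice established above. Its target has dimension $n+n+2n(m-1)+m^2+n^2=(n+m)^2$, so it is a bijection. ∎

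## Appendix C: Proof of Theorem 3

### 1. Linearized dynamics

We set $W=0$ and work in the frame of the pump. For $\mathsf L=Ca$, the quantum Langevin equation of a system operator $X$ is [14]

$$
\dot X=\tfrac i\hbar[\hat H,X]+\tfrac12\big(\mathsf L^\dagger[X,\mathsf L]+[\mathsf L^\dagger,X]\mathsf L\big)+b_{\rm in}^\dagger S^\dagger[X,\mathsf L]+[\mathsf L^\dagger,X]Sb_{\rm in}+b_{\rm in}^\dagger(S^\dagger XS-X)b_{\rm in}.
$$

Taking $X=p$ gives the Hermitian, normally ordered optical force

$$
F=-i\hbar\big[b_{\rm out}^\dagger(\partial S\,b_{\rm in}+\partial C\,a)+a^\dagger(\partial B\,b_{\rm in}+\partial A\,a)\big].
$$

Let $\alpha$ and $\bar a$ be the mean input and cavity amplitudes, and measure $x$ from its mean. Define

$$
w=\partial S\,\alpha+\partial C\,\bar a,\qquad f=-\partial B\,\alpha-\partial A\,\bar a,\qquad h=C^\dagger w-f.
$$

With the vacuum field $b=S\,\delta b_{\rm in}$, the linearized equations are

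$$
\delta\dot a=A\,\delta a-fx-C^\dagger b,\qquad \delta F=\hbar\big[i(h^\dagger\delta a+w^\dagger b)+\text{h.c.}\big]-\kappa x.\tag{C1}
$$

The real spring constant $\kappa$ collects the explicit $x$-dependence of $F$ and may take any value.

Eliminating $\delta a$ splits the force into noise and a response $[\Sigma(\omega)-\kappa]x(\omega)$. With $r(z)=h^\dagger R(z)f$,

$$
S_F(\omega)=\hbar^2\|w-CR(\omega)^\dagger h\|^2,\qquad \Sigma(\omega)=-i\hbar\,[r(\omega)-r(-\omega)^*].\tag{C2}
$$

### 2. The force spectrum

For $z=\omega+i\eta$ we have $R^{-1}+(R^{-1})^\dagger=C^\dagger C+2\eta$. By Eq. (16) this is positive definite for $\eta>-\gamma_0$, so $R(z)$ is analytic in that half plane. There,

$$
R+R^\dagger=R^\dagger(C^\dagger C+2\eta)R=R(C^\dagger C+2\eta)R^\dagger.
$$

Consider the harmonic function $s(z)=\|w\|^2-2\,\mathrm{Re}\,r(z)$. Substituting first $h=C^\dagger w-f$ and then $f=C^\dagger w-h$ gives two expressions for it:

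$$
s(z)=\|w-CRf\|^2+2\eta\|Rf\|^2=\|w-CR^\dagger h\|^2+2\eta\|R^\dagger h\|^2.\tag{C3}
$$

On the real axis, Eqs. (C2) and (C3) give

$$
S_F(\omega)=\hbar^2s(\omega),\qquad \mathrm{Im}\,\Sigma(\omega)=\tfrac\hbar2\,[s(\omega)-s(-\omega)].\tag{C4}
$$

The vector $w$ vanishes on the ports in $L$. Keeping only those ports in the first norm of Eq. (C3) yields

$$
s(z)\ge2(\gamma_0+\eta)\|Rf\|^2\ge0\qquad(\eta>-\gamma_0).
$$

We now use the Herglotz representation [30], a standard source of bounds on passive systems [31]. It states that a nonnegative harmonic function on the half plane $Y_0>0$ has the form

$$
c_0Y_0+\int\frac{Y_0\,d\mu(\Delta)}{(\omega-\Delta)^2+Y_0^2},\qquad c_0\ge0,\quad\mu\ge0.
$$

Applying it to $\hbar^2s$ with $Y_0=\eta+\gamma_0$ and setting $\eta=0$ proves Eq. (17).

For one Lorentzian $l(\omega)=[(\omega-\Delta)^2+\gamma_0^2]^{-1}$ and $\omega>0$,

$$
\frac{|l(\omega)-l(-\omega)|}{l(\omega)+l(-\omega)}=\frac{2\omega|\Delta|}{\omega^2+\Delta^2+\gamma_0^2}\le\frac1{q(\omega)},\qquad q(\omega)=\sqrt{1+\gamma_0^2/\omega^2}.\tag{C5}
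$$

Equality holds at $|\Delta|=\sqrt{\omega^2+\gamma_0^2}$. Integrating against $\mu$ and using Eq. (C4) gives

$$
\bar S_F(\omega)\equiv\tfrac12[S_F(\omega)+S_F(-\omega)]\ge\hbar\,q(\omega)\,|\mathrm{Im}\,\Sigma(\omega)|.\tag{C6}
$$

At $\omega=\Omega$ this is Eq. (18), which proves (i).

### 3. Arbitrary coupling strength

The exact susceptibility of the linearized system is

$$
\chi(\omega)=[M(\Omega^2-\omega^2)+\kappa-\Sigma(\omega)]^{-1}.
$$

Stability means that it has no poles in the closed upper half plane. There $\chi=-1/(Mz^2)+O(z^{-4})$ at large $z$, so closing the contour gives

$$
\frac{2M}\pi\int_0^\infty\omega\,\mathrm{Im}\,\chi\,d\omega=1.
$$

The positive measure $d\rho=(2M/\pi)\,\omega\,|\mathrm{Im}\,\chi|\,d\omega$ therefore has total mass at least one, even if the light antidamps at some frequencies. Using Eq. (C6) and $\mathrm{Im}\,\chi=|\chi|^2\,\mathrm{Im}\,\Sigma$,

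$$
E=\int_0^\infty\frac{d\omega}{2\pi}M(\omega^2+\Omega^2)|\chi|^2\bar S_F\ \ge\ \int d\rho\;\frac{\hbar(\omega^2+\Omega^2)\,q(\omega)}{4\omega}.\tag{C7}
$$

With $y=\omega^2/\Omega^2$ and $\epsilon=\gamma_0/\Omega$, the last integrand is $\hbar\Omega(1+y)\sqrt{y+\epsilon^2}/(4y)$. It diverges as $y\to0$ and as $y\to\infty$. Its only critical point satisfies $y^2-y=2\epsilon^2$, where it equals $E_*$. This proves Eq. (19).

A mechanical bath adds a self-energy $\Sigma_b$, analytic and bounded in the upper half plane, with $\mathrm{Im}\,\Sigma_b\ge0$ for $\omega>0$. It also adds independent symmetrized noise $\hbar q_b\,\mathrm{Im}\,\Sigma_b$, where $q_b=\coth(\hbar\omega/2k_BT_b)$. The total noise is then at least $\hbar\min(q,q_b)\,|\mathrm{Im}(\Sigma+\Sigma_b)|$, and the sum rule is unchanged. Since $\coth u\ge1/u$,

$$
\frac{\hbar(\omega^2+\Omega^2)\,q_b}{4\omega}\ge\frac{k_BT_b}{2}.
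$$

Equation (C7) with $q$ replaced by $\min(q,q_b)$ completes (ii).

### 4. Sharpness

Take one mode with $C=\sqrt{2\gamma_0}$, $S=1$ and $H=\Delta+gx+g_2x^2/2$, holding $N$ photons. A constant force cancels the mean radiation pressure. Then $S_F$ is a single Lorentzian, and

$$
\kappa=\hbar g_2N,\qquad \Sigma(\omega)=\frac{2\hbar g^2N\Delta}{\Delta^2-(\omega+i\gamma_0)^2}.
$$

The choice $g_2=0$ and $\Delta=\sqrt{\Omega^2+\gamma_0^2}$ attains Eq. (18).

For Eq. (19), let $\omega_*=\Omega\sqrt y$, and choose $\kappa=M(\omega_*^2-\Omega^2)$ and $\Delta=\sqrt{\omega_*^2+\gamma_0^2}$. We have $\mathrm{Im}\,\Sigma>0$ for all $\omega>0$. For small $g\ne0$ the mechanical poles therefore move into the lower half plane, the system is stable, and $\rho$ is a probability measure. Contour integration, with $\Sigma=O(z^{-2})$, gives

$$
\int\omega^2\,d\rho=\omega_*^2,\qquad \int\omega^{-2}\,d\rho=M\chi(0).
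$$

By Eq. (C5), Eq. (C7) becomes an equality when $q$ is replaced by $(\omega^2+\Delta^2+\gamma_0^2)/(2\omega\Delta)$. Hence

$$
E=\frac{\hbar}{8\Delta}\Big[\omega_*^2+\Omega^2+(\Delta^2+\gamma_0^2)\big(1+M\Omega^2\chi(0)\big)\Big].
$$

As $g\to0$ we have $M\chi(0)\to\omega_*^{-2}$, and $E\to\hbar(\omega_*^2+\Omega^2)\Delta/(4\omega_*^2)=E_*$. This proves (iii). ∎
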